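# Shadow of a charged rotating black hole in perfect fluid dark matter: convexity of the area, exact turning points and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the shadow of a charged rotating black hole (BH) depends on the perfect fluid dark matter (PFDM) parameter $\gamma$, for any inclination and without expanding in the spin $a$ or the charge $Q$. The BH exists for all $\gamma>0$ exactly when $a^2+Q^2\le M^2/(1+1/e)$. In this range we prove that the shadow area is strictly convex in $\gamma$ and has exactly one minimum. Above this range, the shadow shrinks strictly along the whole $\gamma\ge0$ branch that starts from Kerr–Newman. For $\gamma<0$ the square root of the area is strictly concave. The turning point of each edge point is given by an algebraic equation, and the intersection of all shadows with $\gamma>0$ is a rescaled Kerr–Newman shadow. We also obtain sharp bounds on the size of the shadow for both signs of $\gamma$ and, for slow rotation, the value of $\gamma$ at which the distortion is largest.

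## I. INTRODUCTION

The images of M87* and Sgr A* obtained by the Event Horizon Telescope [1] have turned the shadow of a black hole (BH) into a tool for testing strong gravity. The edge of the shadow is traced by light rays that approach unstable spherical orbits [2]. It depends on the geometry alone, so it carries information about the BH and about any matter that gravitates near it.

Dark matter is a natural candidate for such matter. In the perfect fluid dark matter (PFDM) model [3,4] it adds a logarithmic term with one parameter $\gamma$ to the metric function. The rotating metric was constructed in [5] and its charged version in [6]. Atamurotov, Papnoi and Jusufi [7] plotted the shadow of the charged rotating BH for selected parameters. They found that its size decreases, and its distortion increases, with both $\gamma$ and the charge $Q$.

The dependence on $\gamma$ is known to be more involved than this. The rotating uncharged case was studied in [8,9], and Hou, Xu and Wang [8] found numerically that the trend of the size reverses at larger $\gamma$. For the static uncharged BH, Jusufi [10] located the turning point exactly, at $\gamma=3M/(1+e)$. Similar reversals of the horizon and shadow radii have been found numerically for charged BHs [11]. Anjum, Afrin and Ghosh [12] observed that the distortion first grows and then falls. The extremal boundary was examined in [12,13] and was recently given in exact parametric form by Nashed [14], who also confirmed numerically that the shadow contracts at small $\gamma$. To our knowledge, all results on the turning point of a rotating shadow rest on sampled parameter values. They do not say whether the turning point is unique, when one shadow lies inside another, or how small or large the shadow can become.

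In this paper we answer these questions by proof. The main result concerns the shadow area $A$, at fixed $M$, $a$, $Q$ and inclination. If the BH exists for all $\gamma>0$, then $A$ is strictly convex in $\gamma>0$. For $\gamma<0$, $\sqrt A$ is always strictly concave. We also extend the turning point of Ref. [10] to arbitrary spin, charge, inclination and direction on the sky.

In Sec. II we describe the horizons and the photon orbits. Sec. III treats the shadow and its turning points, and Sec. IV its area. Sharp bounds on the size are derived in Sec. V, and slow rotation and the distortion are considered in Sec. VI. We conclude in Sec. VII. We set $G=c=1$, and $e$ always denotes the base of the natural logarithm.

## II. CHARGED ROTATING BH IN PERFECT FLUID DARK MATTER

The metric reads [6,7]

$$
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2, \tag{1}
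$$

with $\Sigma=r^2+a^2\cos^2\theta$ and

$$
\Delta=r^2-\mu r+k^2,\qquad \mu=2M-\gamma\ln\frac{r}{|\gamma|},\qquad k^2=a^2+Q^2 . \tag{2}
$$

We take $M>0$ and $a\ge0$. Both signs of $\gamma$ are used in the literature and we treat both, with $\gamma=0$ included by continuity. For $\gamma\neq0$ the parameter $M$ is not an ADM mass. As in [7–14], BHs are compared at fixed $M$.

For each sign of $\gamma$ we define

$$
\lambda=1+\frac{\operatorname{sgn}\gamma}{e},\qquad m=\frac M\lambda,\qquad \kappa^2=m^2-\frac{k^2}{\lambda},\qquad p=e|\gamma|, \tag{3}
$$

and the quadratic $\Delta_*=\lambda r^2-2Mr+k^2=\lambda[(r-m)^2-\kappa^2]$. Direct substitution gives

$$
\Delta=\Delta_*-\operatorname{sgn}\gamma\;\frac{r^2}{e}\,h\!\left(\frac pr\right),\qquad h(q)=1-q+q\ln q . \tag{4}
$$

The function $h$ is convex and non-negative, and its only zero is a double zero at $q=1$. Thus $\Delta$ lies on one side of $\Delta_*$ and is tangent to it at $r=p$.

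### A. Horizons

The event horizon $r_+$ is the largest positive root of $\Delta$. For $\gamma>0$ it exists if and only if

$$
k^2\le K(\gamma)=\max_{r>0}\left[2Mr-r^2-\gamma r\ln(r/\gamma)\right].
$$

The bracket is strictly convex in $\gamma$, and hence so is $K$. We have $K(0)=M^2$ and $K(\infty)=\infty$. By Eq. (4), the minimum of $K$ is $M^2/\lambda$, reached at $\gamma=M/(e+1)$. This recovers the structure found in [12–14]:

- If $\kappa^2\ge0$, that is $k\le M/\sqrt{1+1/e}\simeq0.855M$, there is a BH for every $\gamma\ge0$.
- If $\kappa^2<0$, there is a BH for $\gamma\ge\gamma_2$ and, when $k\le M$, also for $0\le\gamma\le\gamma_1$. Here $\gamma_1<M/(e+1)<\gamma_2$.

We call the interval that contains $\gamma=0$ the *connected branch*, and $[\gamma_2,\infty)$ the *detached branch*.

For $\gamma=-g<0$, the function $\Delta/r=r+k^2/r-2M+g\ln(g/r)$ is jointly convex in $(r,g)$. Its minimum over $r$ is strictly convex in $g$ if $k>0$, and equals $g-2M$ if $k=0$. The values of $g$ that give a BH therefore form an interval. Since $\Delta\ge\Delta_*$, a BH requires $\kappa^2\ge0$. Since $(\Delta/r)'=1-k^2/r^2-g/r\ge0$ at $r_+$, we also have $r_+\ge g$.

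For either sign, at most two values of $\gamma$ are extremal. Moreover $\Delta''=2+\gamma/r$ is positive for $r\ge r_+$ and for $r\ge p$. It follows that $\Delta'>0$ outside the horizon, and that $p>r_+$ exactly when $\Delta(p)$ and $\Delta'(p)$ are both positive. By the tangency in Eq. (4),

$$
p>r_+\iff \Delta_*(p)>0\ \text{ and }\ p>m . \tag{5}
$$

### B. Geodesics and photon orbits

The Hamilton–Jacobi equation separates [15,6]. With $\xi=L/E$ and $\eta=\mathcal K/E^2$, where $\mathcal K$ is the Carter constant, the radial motion of a photon obeys $\Sigma^2\dot r^2=E^2R$, with

$$
R=(r^2+a^2-a\xi)^2-\Delta\,[\eta+(\xi-a)^2]. \tag{6}
$$

A distant observer at inclination $\theta_0$ assigns to the ray the celestial coordinates $\alpha=-\xi/\sin\theta_0$ and $\beta=\pm(\eta+a^2\cos^2\theta_0-\xi^2\cot^2\theta_0)^{1/2}$. An observer on the axis is included as a limit. We set

$$
b=a\sin\theta_0,\qquad B=a^2\cos^2\theta_0,\qquad x=\alpha+b=\varrho\cos\psi,\qquad y=\beta=\varrho\sin\psi .
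$$

The shift of the origin does not depend on $\gamma$ or $Q$. In these variables

$$
R=(r^2+B+bx)^2-\Delta\,\varrho^2 . \tag{7}
$$

Now regard $\Delta$ as a function of $u=r^2$ and let $\mathcal G=\Delta_u^2-2\Delta\Delta_{uu}$. From Eq. (2),

$$
\Delta_{uu}=\frac{\mu}{4r^3},\qquad \mathcal G_u=-2\Delta\Delta_{uuu}=\frac{\Delta\,(3\mu+\gamma)}{4r^5}. \tag{8}
$$

At the horizon $\mathcal G\ge0$ and $\mu=r_++k^2/r_+\ge r_+$. If $\gamma\le0$, then $\mu\ge r_+\ge|\gamma|$ everywhere outside, so $\mathcal G$ is strictly increasing. If $\gamma>0$, then $\mathcal G$ increases until $\mu$ vanishes, and from there on $\mathcal G\ge\Delta_u^2>0$. In all cases

$$
\partial_u^2\sqrt\Delta=-\frac{\mathcal G}{4\Delta^{3/2}}<0\qquad(r>r_+). \tag{9}
$$

For $\varrho>0$, the potential (7) is the product of the strictly increasing function $u+B+bx+\varrho\sqrt\Delta$ and the strictly convex function $u+B+bx-\varrho\sqrt\Delta$. A double zero outside the horizon must belong to the second factor, so $R''>0$ there. *The spherical photon orbits outside the horizon are therefore all radially unstable.*

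## III. SHADOW OF THE BH

A ray traced back from the observer reaches the horizon when $R>0$ for all $r>r_+$. The quantity $r^2+B+bx$ then has no zero outside the horizon and so is positive. Including its edge, the shadow is

$$
S=\left\{(x,y):\ r^2+B+bx\ge\sqrt{\Delta}\,\sqrt{x^2+y^2}\ \text{ for all } r\ge r_+\right\}. \tag{10}
$$

Each inequality defines a convex region, bounded for $r>r_+$ by a conic. Hence $S$ is convex. Such conics have been studied for Kerr and related spacetimes by Wong and Mummery [16].

With $C=b\cos\psi$, the edge of the shadow is given by

$$
\frac1{\varrho(\psi)}=\max_{r\ge r_+}F(r),\qquad F=\frac{\sqrt\Delta-C}{r^2+B}. \tag{11}
$$

This is a rotating form of the familiar extremal principle for static shadows (see, e.g., [17]). It shows that $\varrho$ is continuous in all parameters. The derivative $F_u$ has the sign of

$$
J=(u+B)\,\partial_u\sqrt\Delta-\sqrt\Delta+C,\qquad J_u=(u+B)\,\partial_u^2\sqrt\Delta<0 . \tag{12}
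$$

So the maximum is reached at a single radius $r_\psi$. For a non-extremal BH, $J\to+\infty$ at the horizon. The maximum is then non-degenerate and lies at $r_\psi>r_+$.

Raising $Q^2$ raises $F$ and lowers $r_+$. Thus *the shadow shrinks strictly in every direction as $|Q|$ grows*, for all values of the other parameters.

For the PFDM parameter we have $\partial_\gamma\Delta=r\ln(r/p)$. Differentiating Eq. (11) for a non-extremal BH gives

$$
\operatorname{sgn}\partial_\gamma\varrho=\operatorname{sgn}(p-r_\psi). \tag{13}
$$

The radius $r_\psi$ solves a transcendental equation, but we only need to compare it with $p$. Let $F_*$ and $J_*$ be the functions $F$ and $J$ with $\Delta$ replaced by $\Delta_*$. If $p\le r_+$, then $r_\psi>p$. If $p>r_+$, then $r_\psi-p$ has the sign of $J(p)$, and $J(p)=J_*(p)$ by the tangency in Eq. (4).

Suppose that $\kappa^2\ge0$. Equation (8) holds for $\Delta_*$ with $\mu=2M$ and $\gamma=0$, so $J_*$ is strictly decreasing for $r>m+\kappa$. Let $r_*(\psi)$ be the unique maximum point of $F_*$ on $[m+\kappa,\infty)$. It is the root of the algebraic equation

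$$
(r^2+B)(\lambda r-M)=2r\sqrt{\Delta_*}\left(\sqrt{\Delta_*}-C\right) \tag{14}
$$

with $r>m+\kappa$. If no such root exists, which requires $\kappa=0$, then $r_*=m$. By Eq. (5), $p>r_+$ is now equivalent to $p>m+\kappa$. Equation (13) becomes

$$
\operatorname{sgn}\partial_\gamma\varrho(\psi)=\operatorname{sgn}\big(e|\gamma|-r_*(\psi)\big), \tag{15}
$$

where $r_*$ depends on the sign of $\gamma$ but not on its size. The resulting monotonicity extends to the isolated extremal values by continuity.

*For $\gamma>0$ and $\kappa^2\ge0$, each point of the edge moves inward up to $\gamma=r_*(\psi)/e$ and outward afterwards. For $\gamma<0$ it moves outward up to $|\gamma|=r_*(\psi)/e$ and inward afterwards, as long as the BH exists.*

### A. Non-rotating case ($a=0$)

Here $B=C=0$ and the shadow is a disc. Equation (14) reduces to $\lambda r^2-3Mr+2Q^2=0$, and the turning point lies at

$$
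|\gamma|=\frac{3M+\sqrt{9M^2-8\lambda Q^2}}{2e\lambda}. \tag{16}
$$

For $Q=0$ and $\gamma>0$ this is the value $3M/(e+1)$ of Ref. [10].

### B. Rotating case

Let $\gamma>0$ and $\kappa^2\ge0$. Since $J_*$ increases with $C$, the radius $r_*$ is smallest on the prograde side $\psi=\pi$ and largest on the retrograde side $\psi=0$. Define

$$
\gamma_{\rm p}=r_*(\pi)/e,\qquad \gamma_{\rm r}=r_*(0)/e .
$$

By Eq. (15), *the shadows are strictly nested and shrinking on $[0,\gamma_{\rm p}]$, and strictly nested and growing on $[\gamma_{\rm r},\infty)$. For two different values in $[\gamma_{\rm p},\gamma_{\rm r}]$, neither shadow contains the other*, because the prograde edge moves out while the retrograde edge moves in.

For $Q=0$ and $\theta_0=\pi/2$, Eq. (14) at $\psi=0,\pi$ is the equation of the equatorial photon orbits of a Kerr BH with mass $m$ and spin $a/\sqrt\lambda$. Their known radii [18] give

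$$
\gamma_{\rm p,r}=\frac{2M}{e+1}\left[1+\cos\left(\frac23\arccos\frac{\mp a\sqrt{\lambda}}{M}\right)\right], \tag{17}
$$

with the upper sign for $\gamma_{\rm p}$. For example, $a=0.8M$ gives $\gamma_{\rm p}\simeq0.388M$ and $\gamma_{\rm r}\simeq1.060M$. The range $\gamma\le0.3M$ sampled at this spin in [14] lies entirely in the shrinking regime.

For all admissible $a$, $Q$ and $\theta_0$ one has

$$
\frac{M}{e+1}\le\gamma_{\rm p}\le\gamma_{\rm r}\le\frac{4M}{e+1}. \tag{18}
$$

The lower bound is $r_*\ge m$. For the upper bound, take $m=1$ and put $\tilde C=C/\sqrt\lambda$ and $w_*^2=\Delta_*(4)/\lambda$. Then $|\tilde C|\le1$ and $w_*^2\ge8+\tilde C^2+B/\lambda$, so $w_*\ge3|\tilde C|$. Consequently

$$
8w_*(w_*-\tilde C)\ge6(w_*^2-\tilde C^2)\ge3(16+B).
$$

This says that $J_*(4)\le0$, and so $r_*\le4m$. By Eq. (17), both bounds in (18) are attained at $a=M/\sqrt\lambda$.

The family of shadows has a simple envelope. Let $S_*$ be the set (10) built from $\Delta_*$. Since $\Delta\le\Delta_*$ and $r_+\ge m+\kappa$, every shadow with $\gamma>0$ contains $S_*$. At $p=r_*(\psi)$ the two edges touch in the direction $\psi$. Hence

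$$
\bigcap_{\gamma>0}S(\gamma)=S_* . \tag{19}
$$

Comparison with Eq. (10) shows that $\sqrt\lambda\,S_*$ is the Kerr–Newman shadow with

$$
M'=m,\qquad a'\sin\theta_0'=b/\sqrt\lambda,\qquad a'^2\cos^2\theta_0'=B,\qquad a'^2+Q'^2=k^2/\lambda ,
$$

where $Q'^2$ may be negative. For $\gamma<0$ the inequalities are reversed, and every shadow lies inside the corresponding $S_*$.

It remains to consider $\gamma>0$ with $\kappa^2<0$. On the connected branch $p<m$, so Eqs. (5) and (13) show that *the shadows are strictly nested and shrinking all the way to extremality*. On the detached branch $p>r_+$, and $\partial_\gamma\varrho$ has the sign of $-J_*(p)$. The function $\mathcal G$ built from $\Delta_*$ is strictly increasing by Eq. (8), so $J_*$ has at most one critical point. Each edge point then has at most two turning points.

## IV. EFFECT OF PERFECT FLUID DARK MATTER ON THE SHADOW AREA

The area of the shadow is

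$$
A=\frac12\int_0^{2\pi}\varrho(\psi)^2\,d\psi . \tag{20}
$$

Different directions turn at different values of $\gamma$, so Eq. (15) does not determine the number of turning points of $A$. We obtain this number from convexity.

### A. Positive PFDM parameter

Let $\gamma>0$ and $\kappa^2\ge0$, and fix $\psi$. We show that $\partial_p^2\varrho^2>0$ for every non-extremal BH. Put $w=\sqrt{\Delta/\lambda}$ and $P=r^2+B$. By Eq. (11),

$$
\lambda\varrho^2=\min_r\Psi(r,p),\qquad \Psi=\frac{P^2}{(w-\tilde C)^2},
$$

where the minimum is over radii with $w>\tilde C$. The minimum is non-degenerate. Therefore $\partial_p^2(\lambda\varrho^2)=\min_s d^2\Psi$, where $d$ and $d^2$ are the first and second derivatives at $(r_\psi,p)$ along the straight line with direction $(\delta r,\delta p)=(s,1)$. It suffices to prove that $d^2\Psi>0$ for every real $s$.

*Reduction to one inequality.* Choose the unit of length so that $r_\psi=1$, and put $\tau=1/P\in(0,1]$ and $v=w_p/w_r$. Stationarity in $r$ gives $w_r/(w-\tilde C)=2\tau$. Hence

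$$
X\equiv\frac{dP}{P}=2\tau s,\qquad Y\equiv\frac{dw}{w-\tilde C}=2\tau(s+v).
$$

Inserting these in the identity

$$
\frac{d^2\Psi}{2\Psi}=\frac{d^2P}{P}-\frac{d^2w}{w-\tilde C}+(X-Y)(X-3Y),
$$

we obtain

$$
\frac{d^2\Psi}{4\tau\Psi}=Z-\frac{d^2w}{w_r},\qquad Z=s^2+4\tau sv+6\tau v^2\ge\frac{s^2}{3}. \tag{21}
$$

The last bound follows from $Z=6\tau(v+s/3)^2+(1-2\tau/3)s^2$.

Next we write Eq. (4) as

$$
w^2=(r-m)^2-\kappa^2-N^2,\qquad N=r\,n(p/r),\qquad n(q)=\operatorname{sgn}(q-1)\sqrt{\frac{h(q)}{e+1}} .
$$

The function $n$ is smooth and $n'>0$. At our point $q=p$. Define

$$
z=1-m,\qquad j=\frac nz,\qquad \zeta=dN,\qquad V=\zeta-js,\qquad T=ww_r=z-nN_r>0 .
$$

Since $r_\psi>m$ and $w^2>0$, we have $0<z<1$ and $|j|<1$. If $s=0$, then $V=n'\ne0$, so $s$ and $V$ never vanish together. Differentiation gives

$$
w\,dw=z(s-j\zeta)=T(s+v), \tag{22}
$$

$$
-w\,d^2w=(dw)^2-s^2+\zeta^2-\chi\,(\zeta-ns)^2,\qquad \chi=-\frac{nn''}{n'^2}.
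$$

Here we used $d^2N=n''(1-qs)^2$ and $n'(1-qs)=\zeta-ns$.

Because $\kappa^2\ge0$, we have $w^2\le z^2(1-j^2)$, and so $(dw)^2\ge(s-j\zeta)^2/(1-j^2)$. We also have the identity

$$
\frac{(s-j\zeta)^2}{1-j^2}-s^2+\zeta^2=\frac{V^2}{1-j^2}. \tag{23}
$$

Multiplying Eq. (21) by $T$ now yields

$$
\frac{T\,d^2\Psi}{4\tau\Psi}\ge W\equiv TZ+\frac{V^2}{1-j^2}-\chi\,(\zeta-ns)^2 . \tag{24}
$$

We must show that $W>0$.

*Estimates of $\chi$ and $T$.* With $t=\ln q$,

$$
\chi=1-\frac{2hh''}{h'^2}=1-2\int_0^1(1-\sigma)\,e^{-t\sigma}\,d\sigma\le\frac t3 ,
$$

where we used $e^{-t\sigma}\ge1-t\sigma$. For $q\le1$ this gives $\chi\le0$, and $W>0$ follows at once.

Now let $q>1$. Then $h=\int_0^t\sigma e^\sigma d\sigma\ge t^2/2$, so $t\le n\sqrt{2(e+1)}$. Since $e<3$,

$$
\chi<\frac{2\sqrt2}{3}\,n=\frac{2\sqrt2}{3}\,jz<z . \tag{25}
$$

Further,

$$
N_r=n-qn'=\frac{h-(q-1)}{2(e+1)\,n},
$$

and we claim that $h\le q-1$. For $q\le e+2$ this follows from the convexity of $h$, because $h(1)=0$ and $h(e+2)<3.61<e+1$. For $q>e+2$ it follows from $n<1$, which means $h<e+1$. Thus $N_r\le0$ and

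$$
T\ge z . \tag{26}
$$

*The case $j^2\le1/2$.* We have $\zeta-ns=V+j(1-z)s$. The Cauchy–Schwarz inequality gives

$$
(\zeta-ns)^2\le\left[1-j^2+\frac{3j^2(1-z)^2}{z}\right]\left(\frac{V^2}{1-j^2}+\frac{zs^2}{3}\right).
$$

By Eq. (25), the product of $\chi$ and the square bracket is smaller than

$$
\frac{2\sqrt2}{3}\,jz(1-j^2)+2\sqrt2\,j^3(1-z)^2\le z+(1-z)^2\le1 .
$$

Since $TZ\ge zs^2/3$, it follows that $W>0$.

*The case $j^2\ge1/2$.* Let $\Lambda=Z+V^2/(1-j^2)$. Clearly $\Lambda>0$ and $\Lambda\ge V^2$. Equations (22) and (26) give $|s-j\zeta|\ge|s+v|$. Using Eq. (23) and $1/(1-j^2)\ge2$,

$$
\Lambda-\zeta^2\ge Z-s^2+2(s+v)^2=2\tau(s+2v)^2+2(1-\tau)(s+v)^2\ge0 .
$$

The quantity $\zeta-ns=zV+(1-z)\zeta$ is a convex combination of $V$ and $\zeta$. Its square is therefore at most $\Lambda$. With $T\ge z$, $z<1$ and Eq. (25), we conclude that $W\ge(z-\chi)\Lambda>0$.

This proves that $\partial_\gamma^2\varrho^2>0$ for every non-extremal BH with $\kappa^2\ge0$. The only extremal one has $\kappa=0$ and $p=m$. For $\kappa=0$, the function $\varrho^2(\gamma)$ is the pointwise limit of the convex functions obtained with slightly larger $M$, so it is convex across this point as well. Its second derivative is positive everywhere else, so it is strictly convex. Integrating over $\psi$ and using Sec. III B, we arrive at the main result.

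*If $a^2+Q^2\le M^2/(1+1/e)$, then for every inclination the shadow area is a strictly convex function of $\gamma$ on $[0,\infty)$. It has exactly one minimum $\gamma_A$, and $\gamma_{\rm p}\le\gamma_A\le\gamma_{\rm r}$.*

The hypothesis is exactly the condition for the BH to exist for all $\gamma\ge0$.

### B. Negative PFDM parameter

Let $\gamma=-g$, with $g$ in the interval of BHs. For $\ell\ge0$, let $r(\ell,g)\ge r_+$ be the radius at which $\Delta=\ell^2$, and put $U=r(\ell,g)^2$. Equation (10) takes the form

$$
U(\ell,g)+B+bx-\ell\sqrt{x^2+y^2}\ge0\quad\text{for all }\ell\ge0 . \tag{27}
$$

We show that $U$ is strictly concave in $g$ for $\ell>0$. With $L=\ln(r/g)>0$,

$$
\Delta_r=2r-\mu-g,\quad \Delta_g=-r(L-1),\quad \Delta_{rg}=-L,\quad \Delta_{gg}=e^L,\quad \Delta_{rr}-\frac{\Delta_r}{r}=\frac\mu r>0 .
$$

Implicit differentiation gives $r_g=r(L-1)/\Delta_r$ and

$$
U_{gg}=-\frac{2r}{\Delta_r}\,D,\qquad D=\frac\mu r\,r_g^2-2L\,r_g+e^L . \tag{28}
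$$

There are three cases.

1. If $L\le1$, then $r_g\le0$ and $D>0$.
2. If $L>1$ and $\mu\ge r$, then $D\ge(r_g-L)^2+e^L-L^2>0$.
3. If $L>1$ and $\mu<r$, then $r_g<(L-1)/(1-e^{-L})$, so $(1-e^{-L})D>e^L-1-2L(L-1)$.

In the third case we keep the Taylor series of $e^L$ up to $L^4$ and use $L^3-12L+16=(L-2)^2(L+4)\ge0$. This gives

$$
e^L-1-2L(L-1)\ge L\left(3-\frac{3L}{2}+\frac{L^2}{6}+\frac{L^3}{24}\right)\ge\frac L6\left[(L-3)^2+5\right]>0 .
$$

Thus $U_{gg}<0$ in every case. Concavity at $\ell=0$ follows by continuity.

The left side of (27) is now jointly concave in $(x,y,g)$. For $g_0\ne g_1$ and $g_t=(1-t)g_0+tg_1$ with $0<t<1$, we therefore have the inclusion of Minkowski sums

$$
(1-t)\,S(g_0)+t\,S(g_1)\subset S(g_t). \tag{29}
$$

The inclusion is proper. Points of the left side satisfy (27) strictly for all $\ell>0$. The edge point of $S(g_t)$ at $\psi=0$ gives equality for some $\ell>0$, because $F>0$ and $C\ge0$ there. Both sets are compact and convex, so the left one has the smaller area.

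The Brunn–Minkowski inequality [19] states that the square root of the area of $(1-t)S_0+tS_1$ is at least $(1-t)\sqrt{A_0}+t\sqrt{A_1}$, for plane convex bodies $S_0$ and $S_1$ of areas $A_0$ and $A_1$. Combining it with (29) gives the counterpart of the previous result.

*For every spin, charge and inclination, $\sqrt A$ is strictly concave in $\gamma$ on the whole interval of BHs with $\gamma\le0$. The area has at most one turning point there, and it is a maximum.*

## V. BOUNDS ON THE SIZE OF THE SHADOW

We first take $\gamma\ge0$ on the connected branch. If $\kappa^2\ge0$, Eq. (4) gives

$$
\Delta\le\lambda(r-r_0)^2\quad(r\ge r_+),\qquad m\le r_0\le r_+, \tag{30}
$$

with $r_0=m$.

If $\kappa^2<0$, we raise $|Q|$ at fixed $\gamma$ until the BH is extremal, which can only shrink the shadow. Let $r_0$ be its horizon radius. Since $p<m$, Eq. (5) gives $\epsilon=\gamma/r_0\le1/e$. The condition $\Delta'(r_0)=0$ reads $2M=r_0[2+\epsilon(1-\ln\epsilon)]$, and the bracket is at most $2\lambda$. Hence $r_0\ge m$. Also $\Delta''\le2+1/e<2\lambda$ outside the horizon, so (30) holds again.

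It follows that $F\le\sqrt\lambda\,(r-m-\tilde C)/(r^2+B)$. For $c>0$ one has $(r-c)/(r^2+B)\le1/(4c)$, and therefore

$$
\varrho\ge\frac{4\,(m+\tilde C)}{\sqrt\lambda}.
$$

This is trivially true when $m+\tilde C\le0$. The mean of $\tilde C$ over $\psi$ vanishes, and the mean of $\varrho^2$ is at least the square of the mean of $\varrho$. Thus

$$
\sqrt{\frac A\pi}\ \ge\ \frac{4M}{(1+1/e)^{3/2}}\simeq2.50\,M\qquad(\gamma\ge0,\ \text{connected branch}). \tag{31}
$$

Equality holds for $a=0$, $Q^2=M^2/(1+1/e)$ and $\gamma=2M/(e+1)$.

For $\gamma<0$ we enclose the shadow in a disc. The value $3\sqrt3$ times the mass was proposed by Feng and Lü [20] as an upper bound on the size of rotating shadows. We prove the version needed here for the envelope $S_*$.

Put $\tilde b=b/\sqrt\lambda$ and $w_*^2=\Delta_*/\lambda$. Since $\lambda<1$ and $\kappa^2\ge0$, we have $B+\tilde b^2\le k^2/\lambda\le m^2$. For a direction $\omega$ on the screen define

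$$
t=\tilde b\cos\omega,\qquad H=3\sqrt3\,m+3t>0,
$$

and choose $r$ so that $P=r^2+B=H(H-2t)/3$. Then $r^2\ge2(t+\sqrt3m)^2+2m^2$, so $r>m$. The identity

$$
(H-2t)^3-27m^2H=t^2(9\sqrt3\,m+t)\ge0
$$

gives $P^{3/2}\ge mH^2$, and hence $P^2\ge mrH^2$. This is equivalent to $P-2mr+t^2\ge(P/H+t)^2$. Consequently

$$
w_*^2-\tilde b^2\sin^2\omega\ge(P/H+t)^2 .
$$

In particular $r\ge m+\kappa$, so this radius is allowed in the definition of $S_*$.

Let $X_\parallel$ and $X_\perp$ be the components of a point of $\sqrt\lambda\,S_*$ along and across the direction $\omega$, and suppose that $X_\parallel>0$. Equation (10) and the Cauchy–Schwarz inequality give

$$
P\ge w_*\sqrt{X_\parallel^2+X_\perp^2}-tX_\parallel-|\tilde b\sin\omega\,X_\perp|\ge\left(\sqrt{w_*^2-\tilde b^2\sin^2\omega}-t\right)X_\parallel\ge\frac PH\,X_\parallel .
$$

So $X_\parallel\le3\sqrt3\,m+3\tilde b\cos\omega$ in every direction. *Every shadow with $\gamma<0$ thus lies in a disc centred at $(x,y)=(3b/\lambda,0)$ with radius*

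$$
\frac{3\sqrt3\,M}{(1-1/e)^{3/2}}\simeq10.34\,M . \tag{32}
$$

The shadow fills this disc for $a=Q=0$ and $\gamma=-3M/(e-1)$. A BH exists at this value because $|\gamma|<2M$.

## VI. SLOW ROTATION AND DISTORTION

Finally we take $Q=0$ and $\gamma>0$ and expand in $a$. Let $r_0$ now denote the photon sphere of the static BH, and put $\epsilon=\gamma/r_0$. For $f=1-\mu/r$, the condition $rf'=2f$ gives, at $r_0$,

$$
f=\frac{1+\epsilon}{3},\qquad 2f-r^2f''=2+3\epsilon,\qquad \frac{2M}{r_0}=\Phi(\epsilon)\equiv\frac{2-\epsilon}{3}-\epsilon\ln\epsilon .
$$

The parameter $\gamma=2M\epsilon/\Phi$ increases with $\epsilon$, and $\Phi>0$ implies $\epsilon<2$. The maximum in Eq. (11) is non-degenerate, so $\varrho$ is analytic in $a$. With $R_0=r_0/\sqrt f$,

$$
\varrho=R_0+\frac Cf+\frac{1}{r_0\sqrt f}\left[\frac{2C^2-a^2}{2f}+B-\frac{4C^2}{2+3\epsilon}\right]+O(a^3). \tag{33}
$$

The area is even in $a$, and Eq. (20) gives

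$$
\frac A\pi=R_0^2+b^2\left[\frac1{2f^2}-\frac{4}{f(2+3\epsilon)}\right]+B\left[\frac2f-\frac1{f^2}\right]+O(a^4).
$$

The first term is smallest at $\epsilon=1/e$. There

$$
\partial_\epsilon^2R_0^2=\frac{81(2e+3)M^2}{2\lambda^5},\qquad \partial_\epsilon\gamma=\frac{3(2e+3)M}{2e\lambda^2}.
$$

Solving $\partial_\epsilon A=0$ to order $a^2$, we find

$$
\gamma_A=\frac{3M}{e+1}-\frac{a^2}{9eM}\left[(6-2\lambda)\cos^2\theta_0+\left(\frac{4\lambda(6\lambda-1)}{(3\lambda-1)^2}-3\right)\sin^2\theta_0\right]+O(a^4). \tag{34}
$$

In numbers, $\gamma_A\simeq0.807M-(0.133\cos^2\theta_0+0.045\sin^2\theta_0)\,a^2/M$. Slow rotation therefore shifts the minimum only slightly, and towards smaller $\gamma$.

The distortion $\delta_s$ of Hioki and Maeda [21], used in [7], is defined through the circle that passes through the top, bottom and retrograde points of the shadow. It is the gap between this circle and the prograde edge, divided by the radius of the circle. Let $y_t$ be the height of the top point, and let $d_{\rm r}$ and $d_{\rm p}$ be its horizontal distances from the retrograde and prograde edges. Then

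$$
\delta_s=\frac{2\,(y_t^2-d_{\rm r}d_{\rm p})}{y_t^2+d_{\rm r}^2}.
$$

For $\theta_0=\pi/2$, Eq. (33) places the top point at $(a/f,R_0)$ up to $O(a^3)$, and we obtain

$$
\delta_s=\frac{a^2}{4M^2}\,\frac{(2-\epsilon)\,\Phi(\epsilon)^2}{(1+\epsilon)(2+3\epsilon)}+O(a^3). \tag{35}
$$

The logarithmic derivative of the leading term with respect to $\epsilon$ is

$$
\frac{2\Phi'}{\Phi}-\frac1{2-\epsilon}-\frac1{1+\epsilon}-\frac3{2+3\epsilon},\qquad \Phi'=-\ln\epsilon-\frac43 .
$$

It tends to $+\infty$ as $\epsilon\to0$, and it is negative for $\epsilon\ge e^{-4/3}$. For $\epsilon<e^{-4/3}$ we have $\Phi<1$, so the derivative of its first term is below $-2/\epsilon<-7$. The derivative of the other three terms together is below $13/4$. There is thus exactly one zero, and evaluating the expression places it between $\epsilon=0.080$ and $0.082$. *To leading order in the spin, the distortion has a single maximum, at $\gamma\simeq0.19M$.* This accounts analytically for the rise and fall seen in [12].

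## VII. CONCLUSIONS

We have studied the shadow of a charged rotating BH in PFDM by analytic methods, for a distant observer at any inclination. The results are as follows:

- The exterior spherical photon orbits are all unstable and the shadow is convex. It shrinks in every direction as $|Q|$ increases.
- For $a^2+Q^2\le M^2/(1+1/e)$, the area is strictly convex in $\gamma\ge0$ and has exactly one minimum. For larger $a^2+Q^2$, the shadow shrinks strictly along the whole connected branch.
- For $\gamma\le0$, the square root of the area is strictly concave. For each sign of $\gamma$, a given area is therefore produced by at most two values of $\gamma$ on the connected branch, when the other parameters are fixed.
- The contraction reported in [7] holds in every direction for all BHs with $0\le\gamma\le M/(e+1)$, and this constant cannot be increased. When the BH exists for all $\gamma>0$, the exact threshold is $\gamma_{\rm p}$, and the shadow grows in every direction for $\gamma\ge4M/(e+1)$.
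- In the same range of spin and charge, the turning points follow from the algebraic equation (14), and the intersection of all shadows with $\gamma>0$ is a rescaled Kerr–Newman shadow.
- The areal radius is at least $4M/(1+1/e)^{3/2}$ on the connected branch with $\gamma\ge0$. For $\gamma<0$ the shadow fits in a disc of radius $3\sqrt3M/(1-1/e)^{3/2}$. Both bounds are attained.
- For $Q=0$ and slow rotation, the area is smallest at the value (34), and the edge-on distortion is largest at $\gamma\simeq0.19M$.

Two questions remain open. On the detached branch we have bounded the number of turning points of each edge point, but not that of the area. The result on the distortion is proved only to leading order in the spin.

Equation (11) reduces to the Kerr–Newman shadow for $\gamma\to0$, and to the Kerr and Schwarzschild shadows when $Q$ and then $a$ also vanish. For $a=Q=0$, Eqs. (16), (17) and (34) all reproduce the turning point of Ref. [10].
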